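\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{On Wiener Phase Noise Channels with Independent Oscillators\\
at High Signal-to-Noise Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $K$ signals of bandwidth $W$ that are corrupted by independent Wiener
phase noise, superposed, and received in white Gaussian noise. The capacity of
this waveform channel is studied at high signal-to-noise ratio (SNR). For two
transmitters and one receive antenna it is $(5/3)W\log\SNR+o(\log\SNR)$, for
all positive linewidths and all carrier frequencies, whether or not the
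transmitters cooperate. Phase noise therefore raises the pre-log from 1 to
$5/3$ when the transmitters share a band, and lowers it from 2 to $5/3$ when
their bands are disjoint. For $K\ge2$ transmitters the pre-log lies between
$\sqrt K/32$ and $5K/6$, so the multiplexing gain of a single antenna is
unbounded. With $M$ receive antennas and $2M-1$ transmitters, the pre-log is
exactly $2M-1$ for generic channel gains.
\end{abstract}

\section{Introduction}
The phase of a free-running oscillator is commonly modeled as a Wiener process,
and different transmitters usually have different oscillators. For one
oscillator and a symbol-rate model, Lapidoth showed in \cite{Lap} that the
capacity pre-log is $1/2$. In \cite{GK13}, Ghozlan and Kramer pointed out that
this model omits the effect of filtering. They turned to the waveform channel
and achieved a pre-log of $1/2$ with rectangular pulses and a multi-sample
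receiver. Phase modulation raises this lower bound to $3/4$ \cite{GK17,BK}, and
Barletta and Rini gave a matching upper bound for an approximate oversampled
model \cite{BR}.

Several oscillators have been studied in discrete time. Khanzadi, Durisi and
Eriksson compared common and separate oscillators in \cite{KDE}, and Farsi et
al.\ treated frequency combs in \cite{Farsi}. For $K$ transmit antennas with
separate oscillators and $M$ receive antennas, Yang and Shamai found the
pre-log $\frac12\min\{K,M\}$ when the receiver has no phase noise \cite{YS}.
No symbol-rate model can exceed $\min\{K,M\}$, because revealing the phases
leaves a Gaussian channel of at most that rank. The effect of oversampling on
multi-antenna phase noise channels was left open in \cite{GK17}.

In this paper we treat the waveform channel
\begin{align}
r(t)=\sum_{k=1}^K h_k\,x_k(t)\,e^{j\Theta_k(t)}+n(t)
\label{eq:model}
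\end{align}
where each $x_k$ has bandwidth $W$, the $h_k\in\mathbb C^M$ are known gains,
and the $\Theta_k$ are independent Wiener processes. We show that the pre-log
is exactly $5/3$ for $K=2$ and $M=1$. The converse holds for all inputs and all
receivers. We also show that one antenna supports a pre-log of at least
$\sqrt K/32$, and that $M$ antennas support $2M-1$ transmitters at full
pre-log. These results hold even if all transmitters use the same band.
Oversampling is known to recover part of the loss caused by unknown fading
\cite{Dor}, but we know of no earlier case in which unknown phase noise gives a
\emph{larger} pre-log than perfect oscillators.

The number $5/3$ has a geometric explanation. The sum of two signals with
wandering phases moves in an annulus with radii $|x_1|+|x_2|$ and
$\big||x_1|-|x_2|\big|$. A visit of duration $\tau$ to an edge stays within
distance about $\tau$ of it, while the noise averaged over the visit has size
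$(\tau\,\SNR)^{-1/2}$. The two balance at $\tau=\SNR^{-1/3}$. There are about
$\tau^{-1/2}$ such visits per unit time, so the radii can be measured to within
$\tau^{5/4}=\SNR^{-5/12}$. The two intensities carry $4W$ real dimensions per
second, and $4\cdot5/12=5/3$.

We borrow several ideas. That the intensity of a band-limited signal can carry
all of its dimensions is due to Mecozzi, Antonelli and Shtaif \cite{KK,MS}. Our
two-transmitter receiver is a double-filtering receiver, as in \cite{FGV,GK13}.
Lemma~\ref{lem:lt} is a variant of the local time approximations of Jacod
\cite{Jac}. Lemma~\ref{lem:probe} iterates ideas from the estimation of
volatility, leverage and volatility of volatility \cite{JLMPV,WM,Vet}.

Sec.~\ref{sec:ct} defines the channel and states the results, and
Sec.~\ref{sec:dt} describes the sampling and the codebooks. The lower bounds
are derived in Sec.~\ref{sec:low} and the upper bound in Sec.~\ref{sec:up}.
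Sec.~\ref{sec:disc} discusses the results and Sec.~\ref{sec:conc} concludes.
Three computations are deferred to the appendices.

\section{Continuous-Time Model}
\label{sec:ct}
Logarithms are natural, $\dot x$ is a time derivative, $\|\cdot\|$ is the norm
of $L^2[0,T]$, and $\KL$ is relative entropy.

The receiver observes \eqref{eq:model} for $0\le t\le T$. We write $R$ for this
observation and set
\[
v_k(t)=x_k(t)e^{j\Theta_k(t)},\qquad y(t)=\sum_k h_kv_k(t).
\]
The phase $\Theta_k$ starts uniformly on the circle, and its increments have
variance $\gamma_k=2\pi\beta_k>0$ per unit time, where $\beta_k$ is the
linewidth. The additive noise is white, circularly symmetric and Gaussian, with
spectral density $\sigma^2$ at each antenna. The phases, the noise and the
input are mutually independent. For $M=1$ we absorb the nonzero gains into the
inputs and take $h_k=1$.

We express the bandwidth constraint through Fourier series. Let $n=WT$ be an
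integer and let $f_1,\ldots,f_K$ be arbitrary fixed frequencies. We require
\begin{align}
x_k\in\V_k=\operatorname{span}\{e^{j2\pi(f_k+m/T)t}:0\le m<n\},
\qquad \E\|X_k\|^2\le PT.
\label{eq:input}
\end{align}
Let $\V=\V_1\times\cdots\times\V_K$ and $\SNR=P/(\sigma^2W)$, and define
\[
C(\SNR)=\limsup_{T\to\infty}\frac1T\sup I(X_1,\ldots,X_K;R)
\]
where the supremum is over all joint laws satisfying \eqref{eq:input}. Let
$\underline\Pi$ and $\overline\Pi$ be the lower and upper limits of
$C(\SNR)/(W\log\SNR)$ as $\SNR\to\infty$. If they agree, we call their value
the pre-log $\Pi$. Without phase noise, $\Pi\le M$ if the $f_k$ are equal, and
$\Pi=K$ if the bands are disjoint.

\begin{theorem}\label{th:two}
If $M=1$ and $K=2$, then $\Pi=5/3$.
\end{theorem}
\begin{theorem}\label{th:mimo}
If $M\ge2$, $K=2M-1$, and any $M$ of the vectors $h_k$ are linearly
independent, then $\Pi=2M-1$.
\end{theorem}
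\begin{theorem}\label{th:many}
If $M=1$ and $K\ge2$, then
$\sqrt K/32\le\underline\Pi\le\overline\Pi\le 5K/6$.
\end{theorem}

The lower bounds use independent inputs, so they apply to the multiple-access
channel. The upper bounds allow full cooperation.

We choose the unit of time so that $W=1$ and $n=T$. Since only $P/\sigma^2$
matters, we fix any convenient $P$ and let $\sigma\to0$. Throughout,
\[
\ell=\log(1/\sigma),\qquad \mu=\sigma^{1/3},\qquad \tau=\mu^2 .
\]
The constants in $\lesssim$ and $O(\cdot)$ may depend on the channel and on
design parameters already fixed, but not on $\sigma$, $T$ or the input. We
often use Bernstein's inequality: on $\V_k$ we have $\|\dot x\|\lesssim\|x\|$
and $\|\dot x\|_\infty\lesssim\|x\|_\infty$, and a trigonometric polynomial $u$
with frequencies in $[-1,1]$ satisfies $\|\dot u\|_\infty\le2\pi\|u\|_\infty$.

\section{Discrete-Time Model}
\label{sec:dt}
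All three lower bounds modulate intensities. Fix $A_k>0$ and
$0<\alpha\le\min_kA_k^2/4$. The real trigonometric polynomials of period $T$
and degree less than $n$ form a space of dimension $2n-1$. For each $q_k$ in
this space with $\|q_k\|_\infty\le\alpha$, the Fej\'er--Riesz theorem gives an
$x_k\in\V_k$ with
\[
|x_k(t)|^2=A_k^2+q_k(t).
\]
We fix one such $x_k$. Each transmitter draws $q_k$ uniformly from a maximal
subset of this ball whose elements are more than $\delta$ apart in
$\|\cdot\|_\infty$. Balls of radius $\delta$ around these elements cover the
ball of radius $\alpha$, so there are at least $(\alpha/\delta)^{2n-1}$ of them.

Divide time into \emph{cells} of integer length $g$. By Bernstein's inequality,
$\arg v_k$ is a Wiener process plus a deterministic drift, which is bounded
independently of $\alpha$. Let $\PP_0$ be the law of the phases on a cell with
this drift removed. Girsanov's theorem and the Cauchy--Schwarz inequality give
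\begin{align}
\PP(\mathcal A)\le\Gamma_g\,\PP_0(\mathcal A)^{1/2}
\label{eq:gir}
\end{align}
with $\Gamma_g$ independent of the input, for any event $\mathcal A$ determined
by the phases on the cell and by variables independent of them.

For Theorems~\ref{th:two} and~\ref{th:mimo} the receiver averages $r$ over
consecutive intervals of length $\sigma$. The samples are
\[
Y_i=\bar y_i+N_i
\]
where $\bar y_i$ is the average of $y$ on the $i$th interval, and the $N_i$ are
i.i.d.\ Gaussian with variance $\sigma$ per antenna. By Gaussian tail bounds
and a union bound,
\begin{align}
|N_i|^2+|y(t)-\bar y_i|^2\le\sigma\ell^2
\label{eq:reg}
\end{align}
for all sample intervals $i$ in a given cell and all $t$ in interval $i$, with
probability tending to one uniformly over the inputs. We may take
$\sigma=\nu^{-3}$ with $\nu$ a multiple of any fixed integer, because $C$ is
monotone in the SNR.

We next reduce the lower bounds to a local problem. A \emph{label} of a cell is
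a function of the input, the phases and the noise, and its number of possible
values is bounded independently of $\sigma$ and $T$. One value is called
\emph{bad}. Every other value specifies a test which, given $R$, accepts or
rejects each hypothesis $q'=(q_1',\ldots,q_K')$. If $q$ is the true input, we
write
\[
\Xi=\max_k\|q_k-q_k'\|_\infty .
\]

\begin{lemma}\label{lem:code}
Let $\kappa>0$ and $\delta=\sigma^\kappa\ell^3$. Suppose that for each
$\epsilon>0$ there are $\alpha$, $g$, labels and tests such that the following
hold for small $\sigma$, every $q$, and every cell in $[0,T-1]$.
\begin{itemize}
\item[(i)] The label is bad with probability at most $\epsilon$. If it is not
bad, the test accepts $q$.
\item[(ii)] If the label is not bad, the test accepts $q'$, and the maximum
defining $\Xi$ is attained in this cell, then $\Xi\le\delta$.
\end{itemize}
Then $\underline\Pi\ge K\kappa$.
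\end{lemma}
\begin{IEEEproof}
Declare the remaining cells at the end of the block bad. Let $G$ consist of all
labels and, for each bad cell, the values of the $q_k$ at the multiples of
$1/10$ in the closed cell, quantized with step $\delta/2$. Suppose a codeword
tuple $q'$ passes all tests and has the same quantized values. If $\Xi$ is
attained in a bad cell, Bernstein's inequality gives
\begin{align}
\Xi\le\delta/2+2\pi\Xi/20
\label{eq:grid}
\end{align}
and so $\Xi\le\delta$. Otherwise (ii) gives the same bound. Hence $q'=q$, and
\begin{align*}
I(X_1,\ldots,X_K;R)&\stackrel{(a)}{\ge}H(X_1,\ldots,X_K)-H(G)\\
&\stackrel{(b)}{\ge}K(2n-1)\log\frac\alpha\delta
-T\Big(11K\epsilon\log\frac1\delta+O(1)\Big)-o(T).
\end{align*}
Step $(a)$ holds because $(R,G)$ determines the input, and $(b)$ holds because
a bad cell contributes at most $11Kg$ quantized values. We now let
$T\to\infty$, then $\sigma\to0$, and then $\epsilon\to0$.
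\end{IEEEproof}

The variable $G$ is only a device for bounding the equivocation. The receiver
is not given it.

\section{Lower Bounds}
\label{sec:low}
\subsection{Two Transmitters and One Antenna}
Let $A_1=2$ and $A_2=1$. Write $a_k=|x_k|$, $\rho_\pm=a_1\pm a_2$ and
$\phi=\arg v_1-\arg v_2$. Then $|y|=|a_1+a_2e^{j\phi}|$ lies between
$\rho_-\ge1/2$ and $\rho_+$, and its distances to the two edges are
\begin{align}
U_\pm=\pm(\rho_\pm-|y|)=\frac{2a_1a_2(1\mp\cos\phi)}{\rho_\pm+|y|}.
\label{eq:U}
\end{align}
Thus $U_+$ and $U_-$ are comparable to the squared distance of $\phi$ from $0$
and from $\pi$, respectively.

Group the sample intervals into intervals $I_p$ of length $\tau$, each holding
$\nu=1/\mu$ samples. Let $V_p$ be the average of $|Y_i|$ over $I_p$, and let
$\avg{\cdot}_p$ denote a time average over $I_p$. We apply
\[
0\le|a+z|-|a|-\Re[za^*]/|a|\le|z|^2/(2|a|)
\]
with $a=\bar y_i$, once with $z=N_i$ and once with $z=y(t)-\bar y_i$. On the
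event \eqref{eq:reg} this yields
\begin{align}
V_p=\avg{|y|}_p+\tau G_p+O(\sigma\ell^2)
\label{eq:V}
\end{align}
where $\tau G_p$ is the average of $\Re[N_i\bar y_i^*]/|\bar y_i|$. The $G_p$
are i.i.d.\ $\mathcal N(0,1/2)$ and independent of the phases.

For $\lambda\in\{1,2\}$ define
\[
\psi^\pm_{\lambda,p}=\exp\big(-\lambda\avg{U_\pm}_p/\tau\pm\lambda G_p\big),
\qquad c^\pm_{\lambda,p}(q)=\E_0[\psi^\pm_{\lambda,p}].
\]
Under $\PP_0$, the process $\phi$ is a stationary Brownian motion on the
circle. Let $\Lambda_+$ and $\Lambda_-$ be its local time measures at $0$ and
$\pi$, normalized so that $\E_0\Lambda_\pm(J)=|J|$. Divide each cell into
\emph{windows} $J$ of length $w$, where $1/w$ is an integer dividing $\nu$. The
next lemma is proved in Appendix~A.

\begin{lemma}\label{lem:lt}
Uniformly in $q$, we have $c^\pm_{\lambda,p}(q)\gtrsim\mu$ and
\[
\E_0\bigg[\Big(\tau\sum_{I_p\subset J}
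\frac{\psi^\pm_{\lambda,p}}{c^\pm_{\lambda,p}(q)}-\Lambda_\pm(J)\Big)^2\bigg]
\lesssim\mu\ell .
\]
\end{lemma}

For a hypothesis $q'$ with radii $\rho'_\pm$, the receiver computes
\[
S^\pm_\lambda(J,q')=\tau\sum_{I_p\subset J}
\frac{\exp\big(\pm\lambda(V_p-\avg{\rho'_\pm}_p)/\tau\big)}
{c^\pm_{\lambda,p}(q')} .
\]
We say that $q'$ \emph{passes} at $(J,\pm)$ if
$|\log S_2^\pm(J,q')-\log S_1^\pm(J,q')|\le\mu^{1/2}\ell$.

By \eqref{eq:V}, $S^\pm_\lambda(J,q)$ equals the sum in Lemma~\ref{lem:lt} up
to a factor $1+O(\mu\ell^2)$. By Chebyshev's inequality, that sum is within
$\mu^{1/2}\ell^{2/3}$ of $\Lambda_\pm(J)$ with $\PP_0$-probability tending to
one. Also $\PP_0(0<\Lambda_\pm(J)<\ell^{-1/4})\to0$. Since $2/3+1/4<1$, it
follows from \eqref{eq:gir} that, uniformly in $q$,
\begin{align}
\PP\big(\Lambda_\pm(J)>0\text{ and $q$ does not pass at }(J,\pm)\big)\to0 .
\label{eq:pass}
\end{align}

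We now define the labels. Because the drift is bounded, $\phi$ sweeps the whole
circle in any unit interval with conditional probability at least some $p_0>0$.
Choose $g$ with $(1-p_0)^g\le\epsilon/3$, and let $m=35g$. If Brownian motion
visits a point inside the cell, then almost surely its local time at that point
has infinite support there. By \eqref{eq:gir} we can therefore choose $b>0$,
independently of $q$ and $\alpha$, with the following property. With
probability at least $1-2\epsilon/3$, the supports of $\Lambda_+$ and
$\Lambda_-$ each contain $m$ interior points of the cell that are more than
$2b$ apart. Take $w\le b$. Each of these points lies in a closed window of
positive local time.

For each sign, the label lists $m$ windows at which $q$ passes and whose left
endpoints $t_J$ are at least $b$ apart. It is bad if no such lists exist. The
test accepts $q'$ if $q'$ passes at all listed windows with the listed signs.
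Condition (i) follows from \eqref{eq:pass}.

To verify (ii), let
\[
u_\pm=(q_1-q_1')/4\pm(q_2-q_2')/2 .
\]
On a window $J$ we have $\rho_\pm-\rho'_\pm=u_\pm(t_J)+O((\alpha+w)\Xi)$. By
\eqref{eq:U}, replacing $q$ by $q'$ multiplies $U_\pm$ by a factor $e^{O(\Xi)}$
at every $t$ and $\phi$. Jensen's inequality gives
$\E e^{-\theta U}\ge(\E e^{-U})^\theta$ for $\theta\ge1$. Together with
$c^\pm_{\lambda,p}\gtrsim\mu$, this shows that $\log c^\pm_{\lambda,p}$ changes
by $O(\ell\,\Xi)$. Comparing the two sums term by term, we obtain
\[
\tau\log\frac{S^\pm_\lambda(J,q')}{S^\pm_\lambda(J,q)}
=\pm\lambda u_\pm(t_J)+O\big((\alpha+w+\tau\ell)\Xi\big).
\]
Subtract the case $\lambda=1$ from the case $\lambda=2$. If $q$ and $q'$ both
pass, then
\begin{align}
|u_\pm(t_J)|\le2\mu^{5/2}\ell+c_1(\alpha+w+\tau\ell)\Xi
\label{eq:samples}
\end{align}
where $c_1$ does not depend on $g$, $b$, $\alpha$ or $w$. If $\Xi$ is attained
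at a point $t$ of the cell, then
\begin{align}
\frac\Xi4\le\max_\pm|u_\pm(t)|
&\stackrel{(a)}{\le}m\Big(\frac gb\Big)^{m-1}\max_{\pm,J}|u_\pm(t_J)|
+\frac{(2\pi g)^m}{m!}\,\Xi\nonumber\\
&\stackrel{(b)}{\le}m\Big(\frac gb\Big)^{m-1}\max_{\pm,J}|u_\pm(t_J)|+\frac\Xi8 .
\label{eq:lagr}
\end{align}
Step $(a)$ is Lagrange interpolation at the $m$ listed endpoints of each sign,
with the remainder bounded by Bernstein's inequality. Step $(b)$ holds because
$m\ge4\pi eg$. Finally, choose $\alpha$ and $w$ so that
$m(g/b)^{m-1}c_1(\alpha+w)\le1/16$. Then \eqref{eq:samples} and \eqref{eq:lagr}
give $\Xi\lesssim\mu^{5/2}\ell=\sigma^{5/6}\ell$ for small $\sigma$.
Lemma~\ref{lem:code} applies with $\kappa=5/6$, and hence
$\underline\Pi\ge5/3$.

\subsection{$2M-1$ Transmitters and $M$ Antennas}
\label{sec:mimo}
Let $A_k=1$, $g=1$ and $\varphi_k=\arg v_k$. Identify $\mathbb C^M$ with
$\mathbb R^{K+1}$. Then $y(t)=\Phi(q(t),\varphi(t))$, where
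\[
\Phi(q,\varphi)=\sum_kh_k\sqrt{1+q_k}\,e^{j\varphi_k}.
\]
For fixed intensities the $K$ phases sweep only a hypersurface. Its normal
displacement under a change of $q_k$ is measured by
\[
\chi_k(\varphi)=\det\big(\partial_{\varphi_1}\Phi,\ldots,
\partial_{\varphi_K}\Phi,\partial_{q_k}\Phi\big)\big|_{q=0}.
\]

We first show that the functions $\chi_k$ are linearly independent. The columns
$\partial_{\varphi_k}\Phi$ and $\partial_{q_k}\Phi$ span $\mathbb Ch_k$, and
$\varphi_k$ only rotates this pair. Thus $\chi_k$ does not depend on
$\varphi_k$, while it changes sign when $\pi$ is added to any other phase. So
it suffices to show that $\chi_k\not\equiv0$. The other $2M-2$ gain vectors
form two bases of $\mathbb C^M/\mathbb Ch_k$, related by an invertible matrix
$B$. Give the first basis the phase $0$ and the second the phase $\theta$. Then
$\chi_k$ is a nonzero multiple of $\det(e^{j\theta}B-e^{-j\theta}\bar B)$,
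where $\bar B$ is the entrywise conjugate. This trigonometric polynomial has
leading coefficient $\det B\ne0$.

Let $\mathcal U$ be the compact set of functions $u$ from the cell to
$\mathbb R^K$ that have $2\pi$-Lipschitz components and
$\max_{k,t}|u_k(t)|=1$. Define
\[
\eta=\min_{u\in\mathcal U}\max_t|\chi(\varphi(t))\cdot u(t)| .
\]
We claim that $\eta>0$ almost surely under $\PP_0$. On a single event of
probability one, for all Lipschitz $u$ and smooth $F$, the quadratic variation
of $F(\varphi(t))\cdot u(t)$ along dyadic partitions is
$\sum_l\gamma_l\int(\partial_lF(\varphi(t))\cdot u(t))^2dt$, see \cite{Fol}. So
if $\chi(\varphi(t))\cdot u(t)\equiv0$, then by induction all partial
derivatives of $\chi(\cdot)\cdot u(t)$ vanish at $\varphi(t)$. Analyticity and
linear independence force $u\equiv0$, which proves the claim. By \eqref{eq:gir}
there is an $\eta_0>0$ with $\PP(\eta<\eta_0)\le\epsilon/3$ for all inputs.

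Let $\mathcal K=\{\varphi:\|\chi(\varphi)\|_1\ge\eta_0\}$. For
$\varphi^0\in\mathcal K$, choose a vector $e$ with
$\det(\partial_\varphi\Phi,e)=1$ at $(0,\varphi^0)$. Near this point, the
equation $y=\Phi(q,\varphi)+\zeta e$ defines a smooth function $\zeta(q,y)$. It
vanishes when $y=\Phi(q,\varphi)$, and Cramer's rule gives
$\nabla_q\zeta=-\chi(\varphi^0)$ at the base point. By compactness we can cover
$\mathcal K$ by finitely many balls, each with its own $\zeta$, and choose
$\alpha$ so that
\begin{align}
\|\nabla_q\zeta(q,y)+\chi(\varphi)\|_1\le\eta_0/4
\label{eq:chart}
\end{align}
for all $\varphi$ in the doubled ball, all $\|q\|_\infty\le\alpha$, and all $y$
in a convex neighborhood of the corresponding values of $\Phi$. Choose the
window length $w$ so that $2\pi w\max\|\chi\|_1\le\eta_0/4$ and so that, with
probability at least $1-\epsilon/3$, the oscillation of $\varphi$ on every
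window of the cell is less than the smallest radius.

For each window $J$ on which $\varphi$ meets $\mathcal K$, the label names a
ball whose double contains $\varphi(J)$. The ball is chosen as a function of
$\varphi$. The test accepts $q'$ if, in each such window, the average of
$\zeta(\bar q_i',Y_i)$ over the samples has modulus at most $\sigma\ell^{5/2}$.
Here $\bar q_i'$ is the average of $q'$ on the $i$th sample interval. The label
is bad if $\eta<\eta_0$, if the oscillation bound or \eqref{eq:reg} fails, or
if $q$ is rejected.

For the true input, $\zeta(q(t),y(t))=0$ on $J$. Expand this identity around
$(\bar q_i,\bar y_i)$ and average over the sample interval. The linear terms
cancel, so \eqref{eq:reg} gives $\zeta(\bar q_i,\bar y_i)=O(\sigma\ell^2)$ and
\[
\zeta(\bar q_i,Y_i)=\nabla_y\zeta(\bar q_i,\bar y_i)\cdot N_i+O(\sigma\ell^2).
\]
Given the phases, the window average of the first term is centered Gaussian
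with variance $O(\sigma^2)$. This proves (i).

If $\Xi>0$ is attained in the cell, then $u=(q-q')/\Xi$ belongs to
$\mathcal U$. There is thus a time $t$ with
$|\chi(\varphi(t))\cdot u(t)|\ge\eta_0$, and $\varphi(t)\in\mathcal K$. By
\eqref{eq:chart} and the choice of $w$, all differences
$\zeta(\bar q_i,Y_i)-\zeta(\bar q_i',Y_i)$ in the window of $t$ are within
$\eta_0\Xi/2$ of $-\Xi\,\chi(\varphi(t))\cdot u(t)$. If $q'$ is accepted, then
$\eta_0\Xi/2\le2\sigma\ell^{5/2}$, which proves (ii) with $\kappa=1$. Hence
$\underline\Pi\ge K$.

Conversely, a receiver that observes each $v_k$ separately, in independent
noise whose spectral density is a small multiple of $\sigma^2$, can simulate
$R$. Even with the phases revealed, each of these $K$ channels has pre-log 1.
This proves Theorem~\ref{th:mimo}.

\subsection{Many Transmitters and One Antenna}
Let $u_k=\gamma_kv_k$ and consider the moments
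\[
z_{a,b}=\sum_{k=1}^K\gamma_k^{-1}u_k^a(u_k^*)^b .
\]
The receiver observes $z_{1,0}=y$ in noise. By It\^o's formula, the quadratic
covariation of two moments is another moment:
\begin{align}
dz_{a,b}\,dz_{a',b'}=-(a-b)(a'-b')\,z_{a+a',b+b'}\,dt .
\label{eq:bracket}
\end{align}
Estimating one covariation doubles the available degree and halves the exponent
of the precision. Let $s=\lceil\sqrt K\rceil$, $D=4s-3$ and
$\kappa=1/(32\sqrt K)$. The next lemma is proved in Appendix~B.

\begin{lemma}\label{lem:probe}
For inputs of bounded amplitude and $1\le a+b\le D$, the moment $z_{a,b}(t)$
can be estimated from the output on $[t,t+1]$ with root-mean-square error
$O(\sigma^\kappa)$. The estimator does not depend on the input.
\end{lemma}

Let $\Psi(u)$ be the vector of these moments, as a function of
$u\in\mathbb C^K$. Choose distinct points $u_1^0,\ldots,u_K^0$ of the grid
$\{a+jb:1\le a,b\le s\}$. For a grid point $a_0+jb_0$ and a real affine
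function $L$ vanishing there, the polynomial
\[
p(z)=L(z)\prod_{a\ne a_0}(\Re z-a)^2\prod_{b\ne b_0}(\Im z-b)^2
\]
has degree at most $D$. Its gradient is arbitrary at that point and zero at all
other grid points. Up to a constant, $\sum_k\gamma_k^{-1}p(u_k)$ is a linear
combination of the components of $\Psi$. Therefore $d\Psi$ is injective at
$u^0$. By analyticity, it is injective at almost every point of the torus
$\{u:|u_k|=|u_k^0|\text{ for all }k\}$.

Set $A_k=|u_k^0|/\gamma_k$ and $g=1$. Cover a compact subset of the torus, of
normalized measure at least $1-\epsilon/22$, by finitely many open balls of
$\mathbb C^K$ on each of which
\begin{align}
|u-u'|\lesssim|\Psi(u)-\Psi(u')| .
\label{eq:inv}
\end{align}
The phases of $u(t)$ are independent and uniform. For small $\alpha$, the point
$u(t)$ thus lies in one of the balls with probability at least $1-\epsilon/22$.

At each of the 11 multiples of $1/10$ in the cell, the label names a ball
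containing $u(t)$. It is bad if at one of these times there is no such ball, or
if the estimate $\hat\Psi$ of Lemma~\ref{lem:probe} errs by more than
$\sigma^\kappa\ell$. The test accepts $q'$ if, at each of these times, the
named ball contains a point $u'$ with
\[
|u_k'|^2=\gamma_k^2(A_k^2+q_k'(t))\text{ for all }k,\qquad
|\Psi(u')-\hat\Psi|\le\sigma^\kappa\ell .
\]
Chebyshev's inequality gives (i). For an accepted $q'$, \eqref{eq:inv} gives
$|q_k(t)-q_k'(t)|\lesssim\sigma^\kappa\ell$ at the 11 times, and (ii) follows
as in \eqref{eq:grid}. Hence $\underline\Pi\ge K\kappa=\sqrt K/32$.

\section{Upper Bound}
\label{sec:up}
Let $M=1$ and $K\ge2$, with transmitter indices taken modulo $K$. Let $P_x$ be
the law of $R$ given the input $x$. The idea is that a perturbation of $x_k$ of
size $\mu^{5/2}=\sigma^{5/6}$ can be hidden by steering the phases of
transmitters $k$ and $k+1$. This is harder when one of their amplitudes is
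small, so we introduce the weights
\[
\omega(z)=1+\frac2{|z|+\mu},\qquad
\omega_k(t)=\omega(x_k(t))+\omega(x_{k+1}(t)).
\]
The next lemma is proved in Appendix~C.

\begin{lemma}\label{lem:kl}
Let $x\in\V$, and let $D$ be a random element of $\V$ with
$\E|D_k(t)|^4\le2\mu^{10}$ for all $k$ and $t$. Then
\[
\E\,\KL(P_x\|P_{x+D})\lesssim
T+\sum_k\|x_k\|^2+\mu^{-5}\sum_k\E\int_0^T\omega_k|D_k|^2dt .
\]
\end{lemma}

It remains to show that an input with small amplitudes loses enough entropy to
pay for the large weights. We use orthonormal coordinates on each $\V_k$. Let
$Z_k$ and $Z_k'$ be independent standard complex Gaussian elements of $\V_k$,
independent of everything else. Note that $\E|Z_k(t)|^2=n/T=1$. For a weight
$f$, let $\mathsf T[f]$ be the $n\times n$ matrix of the quadratic form
$\int_0^Tf|x|^2dt$ on $\V_k$. This matrix does not depend on $k$.

We describe an arbitrary input $X$ in two stages:
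\[
\tilde X_k=X_k+\mu^{5/2}Z_k,\qquad
X_k'=X_k+D_k,\qquad
D_k=\mu^{5/2}\,\mathsf T[\tilde\omega_k]^{-1/2}Z_k'
\]
where $\tilde\omega_k$ is the weight computed from $\tilde X$. Given $X$ and
$\tilde X$, the element $D_k$ is Gaussian. Its pointwise variance is at most
$\mu^5$, because $\tilde\omega_k\ge1$, and the mean of
$\int\tilde\omega_k|D_k|^2dt$ is $\mu^5n$. Since $\omega$ is
$2\mu^{-2}$-Lipschitz, we have
$\omega_k\le\tilde\omega_k+2\mu^{1/2}(|Z_k|+|Z_{k+1}|)$. Therefore
$\E\int\omega_k|D_k|^2dt\lesssim\mu^5T$, and
\begin{align}
I(X;R)&\le I(X;\tilde X)+I(X;X'|\tilde X)+I(X;R|\tilde X,X')\nonumber\\
&\stackrel{(a)}{\le}I(X;\tilde X)+I(X;X'|\tilde X)
+\E\,\KL(P_X\|P_{X'})\nonumber\\
&\stackrel{(b)}{\le}Kn\log\mu^{-5}+h(\tilde X)
+\sum_k\E\log\det\mathsf T[\tilde\omega_k]+O(T).
\label{eq:two}
\end{align}
Step $(a)$ uses $P_{X'}$ as an auxiliary output law. Step $(b)$ follows from
Lemma~\ref{lem:kl}, applied conditionally on $X$, and from
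\begin{align*}
h(\tilde X|X)&=Kn\log(\pi e\mu^5),\\
h(X'|\tilde X)&\le h(X'-\tilde X)\le Kn\log(2\pi e\mu^5),\\
h(X'|X,\tilde X)&=Kn\log(\pi e\mu^5)
-\textstyle\sum_k\E\log\det\mathsf T[\tilde\omega_k].
\end{align*}

Define $\mathcal D(z)=\det(I+\mathsf T[\omega(z(\cdot))])$. For positive
semidefinite $A$ and $B$ we have $\det(I+A+B)\le\det(I+A)\det(I+B)$, and so
$\det\mathsf T[\tilde\omega_k]\le
\mathcal D(\tilde X_k)\mathcal D(\tilde X_{k+1})$. Gibbs' inequality, with a
reference density proportional to $\mathcal D(z)^2e^{-\|z\|^2}$, gives
\begin{align}
h(\tilde X_k)+2\,\E\log\mathcal D(\tilde X_k)
\le n\log\pi+\E\|\tilde X_k\|^2+\log\E\,\mathcal D(Z_k)^2 .
\label{eq:gibbs}
\end{align}

To bound the last term, write $Z=Z_k$, and let $\Sigma$ be the covariance
matrix of $Z(t_1),\ldots,Z(t_i)$. The Fredholm expansion is
\[
\mathcal D(Z)=\sum_{i=0}^n\frac1{i!}\int_{[0,T]^i}\det\Sigma\;
\prod_{a=1}^i\omega(Z(t_a))\,dt_1\cdots dt_i .
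\]
Suppose $\det\Sigma>0$. Given the preceding values, $Z(t_a)$ is complex
Gaussian with some variance $s_a^2\le1$, and $\prod_as_a^2=\det\Sigma$. Its
conditional density is at most $1/(\pi s_a^2)$, so the conditional mean of
$\omega(Z(t_a))^2$ is at most
\[
9+\frac1{\pi s_a^2}\int_{|z|\le1}\omega(z)^2\,dz\le\frac{c_2\ell}{s_a^2}
\]
for an absolute constant $c_2$ and small $\sigma$. Hence
$\E\prod_a\omega(Z(t_a))^2\le(c_2\ell)^i/\det\Sigma$. Minkowski's inequality
and $\det\Sigma\le1$ now yield
\begin{align}
\big(\E\,\mathcal D(Z)^2\big)^{1/2}
\le\sum_{i\ge0}\frac{(T\sqrt{c_2\ell})^i}{i!}=e^{T\sqrt{c_2\ell}} .
\label{eq:fred}
\end{align}
We substitute \eqref{eq:gibbs} and \eqref{eq:fred} into \eqref{eq:two} and use
$h(\tilde X)\le\sum_kh(\tilde X_k)$. Since $\mu^{-5}=\sigma^{-5/3}$, the result
is
\[
C(\SNR)\le\frac{5K}6\,W\log\SNR+O\big(\sqrt{\log\SNR}\big).
\]
This completes the proofs of Theorems~\ref{th:two} and~\ref{th:many}.

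\section{Discussion}
\label{sec:disc}
The gains do not contradict the sampling theorem. The constraint
\eqref{eq:input} applies to the modulating signal, and each oscillator spreads
that signal over the Lorentzian tails of its spectrum. In effect, every
transmitter has its own random spreading waveform, which nobody knows. The
theorems measure how much of the resulting separation can be used. They rely on
a receiver bandwidth that grows with the SNR. For Theorems~\ref{th:two}
and~\ref{th:mimo}, a sampling rate proportional to $\sqrt{\SNR}$ suffices, as
in \cite{GK13}.

The same tails cause a loss in frequency-division systems. If $K\ge2$ channels
have independent oscillators and reach one antenna, then at least one sixth of
the pre-log is lost. Neither fixed guard bands nor joint encoding and decoding
can recover it. Our constants depend on the linewidths and on the carrier
spacing, however, and the SNR at which these effects appear may be very high.

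Theorem~\ref{th:two} also holds if the receiver oscillator multiplies $y$ by an
independent Wiener phase factor. The lower bound uses only $|y|$ and
\eqref{eq:reg}, and for the upper bound we may reveal the extra phase.

We have not determined the pre-log for $M=1$ and $K\ge3$, or even its order of
growth. The constant $1/32$ is not optimized, and for small $K$ the bound $5/3$
obtained by silencing all but two transmitters is better. We expect the order
to be $\sqrt K$, because there are about $D^2$ moments of degree at most $D$
and our estimates of them have precision exponents of order $1/D$. We have no
proof of this.

\section{Conclusion}
\label{sec:conc}
We analyzed band-limited waveform channels in which each transmitter has its
own Wiener phase noise. Two transmitters and one antenna have pre-log $5/3$,
regardless of the linewidths and of the frequency plan. An array of $M$
antennas resolves $2M-1$ transmitters at full pre-log, and the pre-log of a
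single antenna grows without bound with the number of transmitters.

\section*{Appendix A}
We prove Lemma~\ref{lem:lt}. We work under $\PP_0$ and drop $\pm$ and $\lambda$
from the notation. Let $u\in[-\pi,\pi)$ be the position of $\phi$ at the start
of $I_p$, measured from the relevant point $0$ or $\pi$. With probability
$\gtrsim\mu$, the path stays within $\mu$ of that point throughout $I_p$. In
that case $\avg U_p/\tau\lesssim1$, and hence $c_p\gtrsim\mu$.

The path moves by $|u|/2$ during $I_p$ with probability $O(e^{-cu^2/\tau})$,
for some $c>0$. If it does not, then $\avg U_p\gtrsim u^2$ and
$\Lambda(I_p)=0$. Moreover, the local time accumulated within time $\tau$ of a
visit has second moment $O(\tau)$. So, after decreasing $c$, the centered
variable $Q_p=\tau\psi_p/c_p-\Lambda(I_p)$ satisfies
\[
\E_0[Q_p^2\,|\,u]\lesssim\mu^2e^{-2cu^2/\tau}.
\]
As $u$ is uniform, $\E_0Q_p^2\lesssim\mu^3$ and $\E_0|Q_p|\lesssim\mu^2$. The
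function $f_p(u)=\E_0[Q_p|u]$ has integral zero, and
$|f_p(u)|\lesssim\mu e^{-cu^2/\tau}$.

Let $p'\ge p+2$ and $t=(p'-p-1)\tau$. The heat kernel on the circle at time $t$
has spatial derivative $O(1/t)$. Since $f_{p'}$ has integral zero, the mean of
$Q_{p'}$ given everything up to the end of $I_p$ is at most a constant times
\[
\frac1t\int|u|\,|f_{p'}(u)|\,du\lesssim\frac{\mu^3}t=\frac\mu{p'-p-1}
\]
in modulus. Thus $|\E_0Q_pQ_{p'}|\lesssim\mu^3/(1+|p-p'|)$ for all $p$ and
$p'$, where adjacent indices are covered by the Cauchy--Schwarz inequality. A
window contains at most $\mu^{-2}$ intervals, so
$\E_0(\sum_pQ_p)^2\lesssim\mu\ell$.

\section*{Appendix B}
We prove Lemma~\ref{lem:probe}. Let $\E_x$ denote expectation for the input
$x\in\V$ with all initial phases zero. Let $\F_t$ be generated by the phases
and the noise up to time $t$. Given $\F_t$, the future output has the law
produced by the input
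\[
x^t=\big(x_k(t+\cdot)e^{j\Theta_k(t)}\big)_k\in\V
\]
with zero initial phases, and $\|x^t\|_\infty=\|x\|_\infty$.

Call $Z$ a \emph{$\Delta$-probe} of a moment $z$ if it has two properties.
First, it is a polynomial, of degree bounded independently of $\sigma$, in the
real and imaginary parts of integrals of $r$ over subintervals of $[0,\Delta]$.
Second, for every $p$ and uniformly on every $\|\cdot\|_\infty$-ball of $\V$,
\[
\E_x|Z|^p\lesssim1,\qquad|\E_xZ-z(0)|\lesssim\sqrt\Delta .
\]
A probe remains a probe when $\Delta$ is increased. The average of $r$ over
$[0,\sigma^2]$ is a $\sigma^2$-probe of $z_{1,0}$.

Let $Z$ and $Z'$ be $\Delta^2$-probes of $z=z_{a,b}$ and $z'=z_{a',b'}$, where
$a\ne b$, $a'\ne b'$ and $1/\Delta$ is an integer. We construct a
$4\Delta$-probe of $z''=z_{a+a',b+b'}$. Shifting $Z$ to the times
$t_i=i\Delta^2$ gives
\begin{align}
Z_i=z(t_i)+\xi_i+O(\Delta),\qquad\xi_i=Z_i-\E[Z_i|\F_{t_i}]
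\label{eq:dec}
\end{align}
and likewise for $Z'$. The $\xi_i$ are martingale differences with bounded
moments. For $m=1,\ldots,4$, let $[\,\cdot\,]_m$ denote the average over the
$1/\Delta$ indices with $(m-1)\Delta\le t_i<m\Delta$. Define
\[
Q=([Z]_4-[Z]_1)([Z']_3-[Z']_2).
\]
Burkholder's inequality shows that $[\xi]_m$ and $[\xi']_m$ are
$O(\sqrt\Delta)$ in every $L^p$. The same is true of the increments of $z$ and
$z'$, so $Q/\Delta$ has bounded moments. The $O(\Delta)$ terms in
\eqref{eq:dec} contribute $O(\Delta^{3/2})$ to $\E Q$. Four products remain.

\emph{1) Noise times noise.} The blocks are disjoint, so the mean is zero.

\emph{2) Signal times signal.} The two factors are integrals against $dz$ and
$dz'$ with bounded deterministic weights. The first weight equals one on
$[\Delta,3\Delta]$. The second is supported on that interval and has integral
$\Delta$. Since the drifts are bounded, \eqref{eq:bracket} gives the mean
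\[
-(a-b)(a'-b')\,\Delta\,z''(0)+O(\Delta^{3/2}).
\]

\emph{3) Noise of $Z$ times signal of $Z'$.} The average $[\xi]_4$ is
orthogonal to $[z']_3-[z']_2$. Given $\F_\Delta$, this difference has mean
$O(\Delta)$. Its product with $[\xi]_1$ therefore has mean $O(\Delta^{3/2})$.

\emph{4) Signal of $Z$ times noise of $Z'$.} Let $i$ belong to block 2 or 3.
Then $\xi_i'$ is orthogonal to $[z]_1$. Further,
\[
\E\big[[z]_4\,\big|\,\F_{t_{i+1}}\big]
=z(t_{i+1})+\sum_k\varepsilon_{k,i}\,e^{j(a-b)\Theta_k(t_{i+1})}
\]
with deterministic $\varepsilon_{k,i}=O(\Delta)$. Each exponential differs from
its value at $t_i$ by $O(\Delta)$ in $L^2$. Hence
\[
\E\big[[z]_4\,\xi_i'\big]=\E\,\varrho(x^{t_i})+O(\Delta^2),\qquad
\varrho(x)=\E_x\big[z(\Delta^2)(Z'-\E_xZ')\big].
\]
The function $\varrho$ is a polynomial of bounded degree in the real
coordinates of $x$. It is $O(\Delta)$ on every ball, because $z(\Delta^2)$ may
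be replaced by $z(\Delta^2)-z(0)$. Markov's inequality for polynomials, applied
along line segments, shows that $\varrho$ is $O(\Delta)$-Lipschitz on every
ball. Also $\E\|x^{t+\Delta}-x^t\|_\infty\lesssim\sqrt\Delta$. Corresponding
terms of blocks 2 and 3 thus cancel up to $O(\Delta^{3/2})$.

It follows that $-Q/((a-b)(a'-b')\Delta)$ is a $4\Delta$-probe of $z''$. By
induction, $z_{a,0}$ has an $O(\sigma^{2^{1-i}})$-probe for $1\le a\le2^i$.
Conjugation gives probes of $z_{0,b}$, and one more step gives
$O(\sigma^{2^{-i}})$-probes of $z_{a,b}$ for $1\le a,b\le2^i$. The least $i$
with $2^i\ge D$ satisfies $2^i\le2(D-1)\le8\sqrt K$. So all the required
moments have $\Delta^2$-probes with $\Delta^2\lesssim\sigma^{1/(8\sqrt K)}$. By
\eqref{eq:dec}, the average $[Z]_1$ estimates $z(0)$ with error
$O(\sqrt\Delta)=O(\sigma^\kappa)$ in $L^2$. A time shift completes the proof.

\section*{Appendix C}
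We prove Lemma~\ref{lem:kl}. We use \cite[Prop.~1]{Leh}: if $B$ is a standard
Brownian motion and $U$ is adapted and absolutely continuous with $U(0)=0$,
then the relative entropy of the law of $B+U$ with respect to the law of $B$ is
at most $\frac12\E\int|\dot U|^2dt$.

Start the phases uniformly at time $-\tau$, which leaves $P_x$ unchanged. By
periodicity of the moduli, the integrals over $[-\tau,T]$ below are at most
twice those over $[0,T]$. Fix a value $d$ of $D$, and set
\[
e_k=d_ke^{j\Theta_k},\qquad|d|^2=\sum_k|d_k|^2,\qquad
\Omega=\sum_k\omega_k|d_k|^2\ge|d|^2 .
\]
Let $\eta_k=\mu\omega_k$. If $\eta_k(t)<1$, then $|x_l(t)|>\mu$ and
$1/|x_l(t)|\le\omega_k(t)$ for $l=k,k+1$. In that case the angle $\phi_k(t)$
between $v_k(t)$ and $v_{k+1}(t)$ is uniform. Let $\mathcal G_k(t)$ be the
event that $\eta_k(t)<1$ and $|\sin\phi_k(t)|\ge\eta_k(t)$. Direct integration
gives
\[
\PP(\mathcal G_k^c)\le\eta_k,\qquad
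\E\big[1_{\mathcal G_k}/\sin^2\phi_k\big]\le1/\eta_k .
\]
On $\mathcal G_k$, define real numbers $F_{k,k}$ and $F_{k,k+1}$ by
\[
jv_kF_{k,k}+jv_{k+1}F_{k,k+1}=-e_k
\]
and set them to zero otherwise. They satisfy
$|v_lF_{k,l}|\le|d_k|/|\sin\phi_k|$ on $\mathcal G_k$. Let
$F_l=F_{l,l}+F_{l-1,l}$ and
\[
u=\sum_l(e_l+jv_lF_l)=\sum_ke_k1_{\mathcal G_k^c}.
\]
Then at every time
\begin{align}
|F_l|\lesssim|d|/\mu,\qquad
\E F_l^2\lesssim\Omega/\mu,\qquad
\E|v_lF_l|^2\lesssim\Omega/\mu,\qquad
\E|u|^2\lesssim\mu\Omega .
\label{eq:F}
\end{align}

We shift the phase $\Theta_l$ by the adapted process
\[
H_l(t)=\frac1\tau\int_{\max\{t-\tau,-\tau\}}^tF_l(s)\,ds .
\]
The output for the input $x$ equals the output for the input $x+d$ with phases
$\Theta_l+H_l$ and with the noise shifted by $-\varrho$, where
\[
\varrho=\sum_l\big((v_l+e_l)e^{jH_l}-v_l\big).
\]
The cited inequality and data processing give
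\begin{align}
\KL(P_x\|P_{x+d})\le\sum_l\frac1{2\gamma_l}\E\int_{-\tau}^T\dot H_l^2\,dt
+\mu^{-6}\,\E\int_0^T|\varrho|^2dt .
\label{eq:cost}
\end{align}
By \eqref{eq:F}, the first term is
$\lesssim\tau^{-2}\mu^{-1}\int\Omega=\mu^{-5}\int\Omega$.

For the second term, let $\avg\cdot$ denote the average over $s\in[t-\tau,t]$.
Expanding the exponentials gives
\[
\varrho(t)=\avg{u(s)}+\sum_l\avg{e_l(t)-e_l(s)}
+j\sum_l\avg{(v_l(t)-v_l(s))F_l(s)}
+O\Big(\sum_l\big(|x_l|H_l^2+|d_l||H_l|\big)\Big).
\]
We bound the mean square of each of the four parts, integrated over $t$ and
averaged over $D$. Write $\mathcal J=\E\int_0^T\Omega\,dt$ and
$\mathcal E=\sum_k\|x_k\|^2$.
\begin{itemize}
\item The first part contributes $O(\mu\mathcal J)$ by \eqref{eq:F}.
\item The second contributes $O(\tau\mathcal J)$, by the variance of the phase
increments and Bernstein's inequality for $d$.
\item For the third, we use
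\[
v_l(t)-v_l(s)=v_l(s)\big(e^{j(\Theta_l(t)-\Theta_l(s))}-1\big)
+(x_l(t)-x_l(s))e^{j\Theta_l(t)} .
\]
The phase increment is independent of $v_l(s)F_l(s)$, so the first summand
contributes $O(\tau\mathcal J/\mu)=O(\mu\mathcal J)$. The bounds
$|F_l|\lesssim|d|/\mu$ and $\E|D(s)|^2\lesssim\mu^5$, together with Bernstein's
inequality for $x$, show that the second summand contributes
$O(\mu^3\tau^2\mathcal E)=O(\mu^7\mathcal E)$.
\item For the fourth, $|H_l|\lesssim\avg{|d|}/\mu$ and
$\E|D(s)|^4\lesssim\mu^{10}$ give $O(\mu^6\mathcal E+\mu^8T)$.
\end{itemize}
Thus the average of \eqref{eq:cost} over $D$ is
$O(\mu^{-5}\mathcal J+\mathcal E+T)$, as claimed.

\end{document}
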